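\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage[margin=1.125in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Siu rigidity for CR manifolds with torsion]{Siu's rigidity theorem for strictly pseudoconvex CR manifolds with arbitrary torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove versions of the rigidity theorems of Siu and Sampson for closed strictly pseudoconvex CR manifolds $M^{2m+1}$, $m\ge 2$, with no hypothesis on the Webster torsion. Every continuous map from $M$ to a closed manifold of nonpositive curvature extends over a resolution of the Stein filling of $M$. Consequently $M$ has no Riemannian metric of nonpositive curvature. Suppose that $M$ is homotopy equivalent to a circle bundle over a closed K\"ahler manifold $N$ of strongly negative curvature. If $m$ is odd, or if $M$ is the link of an isolated singularity, then a component of the exceptional divisor is birational to $N$ or to its conjugate. For each even $m$ this fails for some $M$. We also show that in the presence of torsion a pseudo-Hermitian harmonic immersion into a ball quotient need not be CR or anti-CR.
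\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold. For complex tangent vectors $u,v$ put
\begin{equation}
\cR(u,v)=\langle R(u,v)\bar v,\bar u\rangle ,
\end{equation}
so that $\cR$ is the sectional curvature on real orthonormal pairs. A K\"ahler manifold has \emph{strongly negative curvature} if $\cR(u,v)<0$ whenever the $(1,1)$-part of $u\wedge v$ is nonzero. By a \emph{Siu manifold} we mean a closed K\"ahler manifold of complex dimension at least $2$ that either has strongly negative curvature or is a quotient of an irreducible bounded symmetric domain. The name refers to the following theorem, which Siu \cite{S1,S2} proved by showing that harmonic maps of large rank are holomorphic or antiholomorphic.

\begin{theorem}[Siu]\label{t:siu}
A closed K\"ahler manifold that is homotopy equivalent to a Siu manifold $N$ is biholomorphic to $N$ or to its conjugate $\overline N$.
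\end{theorem}

Several authors have carried this method over to strictly pseudoconvex CR manifolds. Petit \cite{Pe} treated harmonic maps, and Chong, Dong, Ren and Yang \cite{CDRY} treated pseudoharmonic maps. Li and Son \cite{LS} introduced \emph{pseudo-Hermitian harmonic maps}, the critical points of $\int_M|\bar\partial_bf|^2\,\theta\wedge(d\theta)^m$, and found a CR form of Siu's $\partial\bar\partial$-formula for them. Further results are due to Dong \cite{D}, Dong, Liu and Zhao \cite{DLZ}, and Huang and Liu \cite{HuL}. The Siu-type theorems for harmonic maps in these papers assume that the source is Sasakian, that is, that its Webster torsion vanishes. The reason is visible in \cite[Theorem~1.2]{LS}, where the torsion contributes a term of no definite sign.

In this paper we prove rigidity theorems without that assumption. Throughout, $M$ is a closed connected strictly pseudoconvex CR manifold of dimension $2m+1\ge5$. It bounds a unique normal Stein space. Resolving the singular points gives a compact complex manifold $X$ with boundary $M$, containing an exceptional divisor $E=\bigcup E_i$ whose components are projective manifolds of dimension $m$. We call $(X,E)$ a \emph{good filling} (see Definition~\ref{d:good}). The basic example is the unit circle bundle $M$ of a negative line bundle over $N$, for which $X$ is the disc bundle and $E=N$. In general the holomorphic maps predicted by Siu's theory are defined on the $E_i$, and there may be no corresponding CR map on $M$.

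For a continuous map $f\colon M\to N$, let $r(f)$ be the least integer $d$ such that $f$ is homotopic to a map into the $d$-skeleton of a triangulation of $N$. This is a homotopy invariant substitute for the rank. Our first result is the following.

\begin{theorem}\label{t:main}
Let $(X,E)$ be a good filling of $M$, let $N$ be a closed Riemannian manifold of nonpositive sectional curvature, and let $f\colon M\to N$ be continuous.
\begin{enumerate}[(a)]
\item The map $f$ extends to a continuous map $F\colon X\to N$, which is unique up to homotopy.
\item Suppose that $N$ is K\"ahler with strongly negative curvature and that $r(f)\ge m+2$. Then some $F|_{E_i}$ is homotopic to a holomorphic or antiholomorphic map of real rank at least $r(f)$.
\item Suppose that $\cR(u,v)<0$ for all linearly independent $u,v$, as is the case when $N$ is real hyperbolic. Then $r(f)\le m+1$.
\end{enumerate}
\end{theorem}

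Parts (b) and (c) are the CR forms of the theorems of Siu \cite{S1} and Sampson \cite{Sa}. The bounds in them are sharp (Remark~\ref{r:sharp}).

\begin{corollary}\label{c:npc}
A continuous map from $M$ to a closed manifold of nonpositive sectional curvature induces zero on rational cohomology in all degrees $k\ge m+2$. In particular, no closed manifold of nonpositive sectional curvature and of dimension at least $5$ has a strictly pseudoconvex CR structure.
\end{corollary}

For Sasakian structures the last assertion follows from \cite{Pe}. For tori it follows from the vanishing of cup products proved by Bungart \cite{Bu} and Popescu-Pampu \cite{PP}. It is false in dimension three, as the three-torus shows.

We now state the main theorem, which is the CR analogue of Theorem~\ref{t:siu}. Let $N$ be a Siu manifold of complex dimension $m$, and let $p\colon S\to N$ be any principal circle bundle, with Euler class $e\in H^2(N;\ZZ)$. Given a continuous map $\phi\colon M\to S$, let $F\colon X\to N$ extend $p\circ\phi$, and put $d_i=|\deg (F|_{E_i})|$. We call $E_i$ \emph{essential} if $d_i\ne0$.

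\begin{theorem}[Strong rigidity]\label{t:rigid}
Suppose that $\deg\phi\ne0$.
\begin{enumerate}[(a)]
\item Essential components exist, and on each of them $F$ is homotopic to a holomorphic or antiholomorphic map onto $N$. Moreover, $e$ or $-e$ is the first Chern class of a big holomorphic line bundle on $N$.
\item If $m$ is odd, then $\sum_i d_i\le|\deg\phi|$.
\item Suppose that $\phi$ is a homotopy equivalence, and that either $m$ is odd or $M$ is the link of a normal isolated singularity. Then there is exactly one essential component. It is birational to $N$ or $\overline N$, so that its canonical model is biholomorphic to $N$ or $\overline N$.
\end{enumerate}
\end{theorem}

Thus, in dimensions $7,11,15,\dots$, the complex manifold $N$ can be recovered, up to conjugation, from an arbitrary strictly pseudoconvex CR manifold of the homotopy type of $S$. One cannot ask for a CR equivalence, because a circle bundle can be perturbed as a real hypersurface in its line bundle. Part (a) also gives a new obstruction: if $e$ is an integral symplectic class that is not of type $(1,1)$, then the Boothby--Wang contact manifold $S$ has no strictly pseudoconvex CR structure at all.

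Our last result shows that the alternative in Theorem~\ref{t:rigid}(c) is needed, and that the rigidity theorem of Li and Son does not itself survive torsion.

\begin{theorem}\label{t:ex}
\leavevmode
\begin{enumerate}[(a)]
\item For every $m\ge2$ there is a pseudo-Hermitian harmonic immersion of a closed pseudo-Hermitian manifold $(M^{2m+1},\theta)$ into a closed ball quotient that is neither CR nor anti-CR at any point.
\item For every even $m\ge2$ there are a closed ball quotient $N$ of complex dimension $m$, a circle bundle $p\colon S\to N$, and a strictly pseudoconvex CR structure on $S$ with the following properties. No component of the exceptional divisor is birational to $N$ or $\overline N$, and $p$ is not homotopic to a CR or anti-CR map.
\end{enumerate}
\end{theorem}

Fillings were used to study the topology of CR manifolds in \cite{Bu,PP,T}, and we rely on the facts recalled there. The proof of Theorem~\ref{t:main}(a) applies Mumford's relation \cite{Mu} to translation lengths. Related arguments occur in the study of local monodromy \cite{Ka}, of graph manifolds \cite{BS} and of Dehn twists \cite{Br}. The main step toward Theorem~\ref{t:rigid} is a maximum principle on the dual graph of $E$, which works because holomorphicity passes from a component to its neighbors. For a different extension of Theorem~\ref{t:siu} to singular varieties, see \cite{GKP}. The construction in Theorem~\ref{t:ex}(b) follows the surgery method of Bowden, Crowley and Stipsicz \cite{BCS}.

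\section{Fillings and harmonic maps}

By \cite{BdM,HL} and \cite[Theorem~8.1]{Le}, $M$ is the strictly pseudoconvex boundary of a compact complex manifold. Contracting the compact subvarieties of positive dimension gives a normal Stein space $X_0$ with boundary $M$ and finitely many singular points.

\begin{definition}\label{d:good}
A \emph{good filling} of $M$ is a resolution $\pi\colon X\to X_0$, biholomorphic outside a finite set $\Sigma\subset X_0\setminus M$, with two properties. First, $E=\pi^{-1}(\Sigma)=\bigcup E_i$ is a divisor with simple normal crossings, possibly empty. Second, there are integers $b_i>0$ such that
\begin{equation}\label{e:A}
A=-\sum_i b_iE_i
\end{equation}
is ample on every component of $E$.
\end{definition}

Good fillings exist, since by Hironaka's theorem $X_0$ can be resolved by blow-ups. A component that appears in one good filling but not in another is uniruled. Essential components will turn out to be of general type, so the choice of filling plays no role in Theorems~\ref{t:rigid} and \ref{t:ex}. When $M$ is a link, we take $\Sigma$ to be the singular point. We use two known facts.

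\begin{enumerate}
\item[(F1)] The divisor $E$ has a compact neighborhood $U$ that deformation retracts to $E$ and satisfies $U\setminus E\cong\partial U\times(0,1]$. The manifold $X$ is obtained from $U$ by attaching handles of index at most $m+1$ \cite[Section~2]{PP}. If $M$ is a link, we may take $U=X$.
\item[(F2)] The restriction $H^k(X;\QQ)\to H^k(M;\QQ)$ is zero for $k\ge m+2$ (\cite{Oh,Bu}; see \cite[Section~3]{T}). If $M$ is a link, it is zero for $k\ge m+1$ \cite{GM}.
\end{enumerate}

Turning the handles upside down, we see that $X\setminus E$ is obtained from $M$, up to homotopy, by attaching cells of dimension at least $m+1\ge3$. Hence
\begin{equation}\label{e:pi1}
\pi_1(M)\cong\pi_1(X\setminus E).
\end{equation}

Next let $N$ be a closed manifold of nonpositive sectional curvature, and let $Y$ be a closed connected K\"ahler manifold. The rank of a map means the maximal rank of its differential. A complex subspace of $T_yN\otimes\CC$ is called \emph{null} if $\cR$ vanishes on it. We use the following results.

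\begin{enumerate}
\item[(H1)] Every map $Y\to N$ is homotopic to a harmonic map \cite{ES}, and harmonic maps minimize energy in their homotopy classes. If two harmonic maps are joined by a geodesic homotopy, their differentials correspond under parallel transport along it. If moreover the sectional curvature is negative and one of the maps has rank at least $2$, the homotopy is constant \cite{Har,SY}.
\item[(H2)] If $\cR\le0$, every harmonic map $h\colon Y\to N$ is pluriharmonic, and $dh(T^{1,0}_yY)$ is null for all $y$ \cite{S1,Sa}. In particular, the restriction of $h$ to a complex submanifold is harmonic.
\item[(H3)] If $N$ is K\"ahler, a harmonic map $Y\to N$ that is holomorphic on a nonempty open set is holomorphic \cite{S1}.
\end{enumerate}

For a K\"ahler manifold $N$ and an integer $s\ge1$, consider the condition
\begin{equation}\label{e:cond}
\cR\le0,\ \text{ and every null subspace of dimension $>s$ lies in $T^{1,0}N$ or in $T^{0,1}N$.}
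\end{equation}
Strongly negative curvature gives \eqref{e:cond} with $s=1$. Indeed, on a null subspace all the forms $dz^\alpha\wedge d\bar z^\beta$ vanish. If some $dz^\alpha$ and some $d\bar z^\beta$ are nonzero there, then all these linear forms are proportional, and the subspace is a line. An irreducible bounded symmetric domain of dimension $m\ge2$ satisfies \eqref{e:cond} with $s=m-1$ (\cite{S1,S2}; see \cite[Section~4]{CT}). So every Siu manifold of dimension $m$ satisfies \eqref{e:cond} with $s=m-1$.

\begin{lemma}\label{l:prop}
Let $N$ be a closed K\"ahler manifold satisfying \eqref{e:cond}, and let $h\colon Y\to N$ be harmonic.
\begin{enumerate}[(a)]
\item If $\dim dh(T^{1,0}_yY)>s$ for some $y$, in particular if $\rk_\RR h>2s$, then $h$ is holomorphic or antiholomorphic.
\item Let $Z\subset Y$ be a closed connected complex submanifold. If $h|_Z$ is homotopic to a holomorphic map of complex rank at least $s$, then $h$ is holomorphic on $Y$ and has complex rank at least $s$.
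\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (H2) and \eqref{e:cond}, exactly one of $\partial h$ and $\bar\partial h$ vanishes at each point near $y$. So one of them vanishes on a connected neighborhood of $y$, and (H3) applies to $N$ or to $\overline N$.

(b) Let $\omega$ and $\omega_Y$ be the K\"ahler forms of $N$ and $Y$. The map $h|_Z$ is harmonic and hence minimizes energy. The difference of the $\partial$-energy and the $\bar\partial$-energy is a homotopy invariant, so $h|_Z$ also minimizes the $\bar\partial$-energy. It is therefore holomorphic. Its rank is at least $s$, because $\int_Zh^*\omega^s\wedge\omega_Y^{\dim Z-s}>0$. In particular $h$ is not antiholomorphic, and we are done if (a) applies.

Otherwise $dh|_{T^{1,0}Y}$ has rank at most $s$ everywhere. Choose a germ $B\subset Z$ of an $s$-dimensional complex submanifold on which $h$ is an immersion. Near $B$, the kernel $K$ of $dh|_{T^{1,0}Y}$ is a smooth subbundle complementary to $T^{1,0}B$. If $V$ is a smooth section of $K$, pluriharmonicity gives
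\[
dh(\bar\partial V)=\nabla^{0,1}\bigl(dh(V)\bigr)=0 .
\]
Thus $K$ is a holomorphic subbundle. Let $V_1,\dots,V_k$ be a local holomorphic frame of $K$. Since $dh$ is real, it annihilates $\overline V_j$ as well as $V_j$, so $h$ is invariant under the complex flows of the $V_j$. The map
\[
\Psi(w,t)=\exp(t_1V_1)\circ\dots\circ\exp(t_kV_k)(w),\qquad w\in B,
\]
is a local biholomorphism, and $h\circ\Psi(w,t)=h(w)$. Hence $h$ is holomorphic on an open set, and (H3) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $\widetilde N$ be the universal cover of $N$, and let $\Gamma=\pi_1(N)$. A \emph{meridian} of $E_i$ is the oriented boundary of a small holomorphic disc transverse to $E_i$ at a general point.

\begin{lemma}\label{l:mer}
Every homomorphism $\rho\colon\pi_1(X\setminus E)\to\Gamma$ is trivial on all meridians.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ let $\ell(g)=\inf_{y\in\widetilde N}d(y,gy)$. This is a class function. Since $N$ is closed, every $g\ne1$ translates some geodesic by $\ell(g)>0$. Let $\ell_j$ be the value of $\ell\circ\rho$ on a meridian of $E_j$. Suppose that $t=\max_j\ell_j/b_j$ is positive, and let the maximum be attained at $j=i$.

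Let $C\subset E_i$ be a general complete intersection curve. It is smooth and connected. It meets the other components transversally in a finite set $Q$, and each point of $Q$ lies on just one of them. Embed a small disc bundle of $\mathcal O(E_i)|_C$ smoothly in $X$, transversally to $E_i$, in such a way that it meets $E$ exactly in $C$ and in the fibers over $Q$. Let $P\subset X\setminus E$ be the part of its boundary circle bundle that lies over $C\setminus Q$.

The fiber class $\gamma$ is central in $\pi_1(P)$ and is a meridian of $E_i$. For $q\in Q\cap E_j$, $j\neq i$, lift a small circle around $q$ by a local section of the circle bundle that is also defined at $q$. This gives a meridian $\gamma_q$ of $E_j$. The circle bundle over $C$ has Euler number $E_i\cdot C$, so we have Mumford's relation
\begin{equation}\label{e:mum}
(E_i\cdot C)\,\gamma+\sum_{q\in Q}\gamma_q=0\qquad\text{in }H_1(P;\ZZ).
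\end{equation}

Let $\beta$ be a Busemann function of the attracting endpoint of an axis of $\rho(\gamma)$. An isometry $g$ commuting with $\rho(\gamma)$ fixes this endpoint, so $\chi(g)=\beta(y)-\beta(gy)$ does not depend on $y$. Thus $\chi$ is a homomorphism from the centralizer of $\rho(\gamma)$ to $\RR$. We have $\chi(\rho(\gamma))=\ell_i$, and $\chi\le\ell$ because $\beta$ is $1$-Lipschitz. Applying $\chi\circ\rho$ to \eqref{e:mum} gives
\[
0\le\sum_j\ell_j\,(E_j\cdot C)\le t\sum_jb_j\,(E_j\cdot C)=-t\,A\cdot C<0 .
\]
In the second inequality we used $\ell_i=tb_i$, and $E_j\cdot C\ge0$ for $j\ne i$. This contradiction shows that all $\ell_j$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and Corollary~\ref{c:npc}]
The map $\pi_1(X\setminus E)\to\pi_1(X)$ is onto, and its kernel is normally generated by the meridians. By \eqref{e:pi1} and Lemma~\ref{l:mer}, $f_*$ factors uniquely through $\pi_1(X)$. As $N$ is aspherical, $F$ exists and is unique up to homotopy.

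The first assertion of the corollary now follows from (F2). For the second, apply the first to the identity map of $M$ in degree $2m+1$, noting that $M$ is orientable.
\end{proof}

For the rest of this section and the next, fix a K\"ahler metric on each $E_i$ and a homotopy from $F|_{E_i}$ to a harmonic map $h_i\colon E_i\to N$. Let $\widehat E\to E$ be the $\Gamma$-covering pulled back from $\widetilde N$ by $F$, and let $\widehat E_i$ be the preimage of $E_i$. Lifting the homotopies, we obtain $\Gamma$-equivariant lifts
\[
\hat h_i\colon\widehat E_i\to\widetilde N .
\]
These need not agree on the intersections of the components.

\begin{lemma}\label{l:skel}
If $N$ has negative sectional curvature and $\cR\le0$, then
\[
r(f)\le d:=\max\bigl\{m+1,\ \max_i\rk_\RR h_i\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the simplex with one vertex for each component of $E$, with barycentric coordinates $t_i$. Put
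\[
E^\Delta=\{(x,t)\in E\times\Delta:\ t_i=0\text{ unless }x\in E_i\}.
\]
This is the homotopy colimit of the covering of $E$ by the subcomplexes $E_i$, so the projection $E^\Delta\to E$ is a homotopy equivalence. For a lift $\hat x$ of $x$, take the point of $\widetilde N$ that minimizes $\sum_it_i\,d(\,\cdot\,,\hat h_i(\hat x))^2$. This center of mass is equivariant, so it defines a continuous map $G\colon E^\Delta\to N$. A geodesic homotopy joins $G$ to $(x,t)\mapsto F(x)$.

The space $E^\Delta$ is a finite union of sets $Z\times\Delta_I$, where $Z$ is a connected component of $\bigcap_{i\in I}E_i$, $\Delta_I$ is the corresponding face, and $|I|\le m+1$. On each of these sets $G$ is smooth. The maps $h_i|_Z$, $i\in I$, are harmonic by (H2). If one of them has rank at least $2$, then by (H1) their lifts coincide, and $G(x,t)=h_i(x)$. Otherwise, again by (H1), their differentials have a common kernel of codimension at most one at every point, and the rank of $G$ is at most $1+\dim\Delta_I\le m+1$. In both cases the rank is at most $d$.

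By Sard's theorem in the form \cite[3.4.3]{Fe}, the compact set $G(E^\Delta)$ has Hausdorff dimension at most $d$. In a smooth triangulation of $N$, it therefore misses an interior point of each simplex of dimension greater than $d$. Radial projection from such a point is locally Lipschitz and does not increase Hausdorff dimension. Working down from the top dimension, we deform $G$, and hence $F|_E$, into the $d$-skeleton. By (F1), $X$ is obtained from $E$, up to homotopy, by attaching cells of dimension at most $m+1\le d$. Cellular approximation now deforms all of $F$ into the $d$-skeleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b) and (c)]
Lemma~\ref{l:skel} applies in both cases. In (b) it gives an index $i$ with $\rk_\RR h_i\ge r(f)\ge4$, and we apply Lemma~\ref{l:prop}(a) with $s=1$. In (c) null subspaces have dimension at most one, so every $h_i$ has real rank at most $2$ by (H2).
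\end{proof}

\begin{remark}\label{r:sharp}
Let $Y$ be a closed real hyperbolic manifold of dimension $m+1$ with even Euler characteristic. Its unit tangent bundle $M$ bounds a small Grauert tube, which is a Stein manifold, so we may take $E=\emptyset$. The projection $f\colon M\to Y$ is onto on $H_{m+1}(\,\cdot\,;\ZZ/2)$, and thus $r(f)=m+1$. This value does not change if we compose $f$ with a $\pi_1$-injective map of $Y$ into a closed ball quotient, such as the one in Section~\ref{s:ex}. Hence neither (b) nor (c) can be improved.
\end{remark}

\section{Strong rigidity/Proof of Theorem \ref{t:rigid}}

In this section $N$ is a Siu manifold of dimension $m$ with K\"ahler form $\omega$. Its Ricci curvature is negative, so $K_N$ is ample. Reversing the orientation of the fibers of $S$ if necessary, we assume that
\[
\lambda:=-\int_Ne\wedge\omega^{m-1}\ge0 .
\]
We orient $M$ as the boundary of $X$, and $S$ as the boundary of the associated disc bundle $D$.

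\begin{lemma}\label{l:deg}
There are integers $a_i$ such that
\begin{equation}\label{e:deg}
F^*e=\sum_ia_i[E_i]\quad\text{in }H^2(X;\ZZ),\qquad\deg\phi=\sum_ia_i\deg h_i .
\end{equation}
Under the identification \eqref{e:pi1}, $\phi_*$ sends a meridian of $E_i$ to the $a_i$-th power of the fiber class of $S$.
\end{lemma}

\begin{proof}
Both $S$ and $N$ are aspherical, and $X\setminus E$ is obtained from $M$ by attaching cells of dimension at least $3$. Hence $\phi$ extends to a map $\Phi\colon X\setminus E\to S$, and $p\circ\Phi$ is homotopic to $F|_{X\setminus E}$ relative to $M$. By homotopy lifting we may assume that $p\circ\Phi=F$ on $X\setminus E$.

Multiply $\Phi$ by a continuous function $X\to[0,1]$ that equals $1$ on $M$ and vanishes exactly on $E$. We obtain a continuous map $(X,M)\to(D,S)$ over $F$, of degree $\deg\phi$, under which the preimage of the zero section is $E$. The Thom class pulls back to an element $\sum a_i[E_i]$ of $H^2(X,X\setminus E;\ZZ)=\bigoplus\ZZ[E_i]$. This gives the first formula and the statement about meridians. For the second formula, pull back the product of the Thom class with the orientation class of $N$, which is the orientation class of $(D,S)$.
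\end{proof}

Let $\cH^+$ be the set of indices $i$ for which $h_i$ is holomorphic of complex rank at least $m-1$, and define $\cH^-$ in the same way with antiholomorphic maps. These sets are disjoint. If $E_i$ is essential, then $h_i$ has real rank $2m$, so $i\in\cH^+\cup\cH^-$ by Lemma~\ref{l:prop}(a). The next lemma determines the signs in \eqref{e:deg}.

\begin{lemma}\label{l:sign}
Suppose that $\deg\phi\ne0$. Then $\lambda>0$. If $E_i$ is essential, then $a_i>0$ when $i\in\cH^+$, and $a_i<0$ when $i\in\cH^-$. Consequently
\begin{equation}\label{e:signed}
\deg\phi=\sum_{i\in\cH^+}|a_i|\,d_i+(-1)^{m+1}\sum_{i\in\cH^-}|a_i|\,d_i .
\end{equation}
\end{lemma}

\begin{proof}
Put $u_j=a_j/b_j$. By \eqref{e:A} and \eqref{e:deg}, for every $i$,
\begin{equation}\label{e:split}
-F^*e=u_iA+\sum_{j\ne i}(u_i-u_j)\,b_j[E_j].
\end{equation}
Let $i\in\cH^+$. The form $\eta_i=h_i^*\omega^{m-1}$ on $E_i$ is closed, semipositive and not identically zero. Therefore
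\[
\alpha_i:=\int_{E_i}c_1(A)\wedge\eta_i>0,\qquad w_{ij}:=b_j\int_{E_i\cap E_j}\eta_i\ge0\quad(j\ne i).
\]
Suppose that $w_{ij}>0$. Then $h_i$ has complex rank $m-1$ on some component $Z$ of $E_i\cap E_j$. Since $h_j|_Z$ is homotopic to $h_i|_Z$, Lemma~\ref{l:prop}(b) with $s=m-1$ shows that $j\in\cH^+$. Integrating \eqref{e:split} against $\eta_i$ over $E_i$, we thus obtain a system in which only indices from $\cH^+$ occur:
\begin{equation}\label{e:max}
\alpha_iu_i+\sum_{j\in\cH^+,\ j\ne i}w_{ij}(u_i-u_j)=\lambda d_i\qquad(i\in\cH^+).
\end{equation}

At an index where $u$ is smallest on $\cH^+$, the sum in \eqref{e:max} is nonpositive. Hence $u\ge0$ on $\cH^+$. If $u_i=0$, the left side of \eqref{e:max} is then nonpositive, so $\lambda d_i=0$. If $\lambda=0$, the same argument applied to $-u$ shows that $u=0$ on $\cH^+$.

For $i\in\cH^-$ we use $\eta_i=(-1)^{m-1}h_i^*\omega^{m-1}$ and apply Lemma~\ref{l:prop} to $\overline N$. Now $\deg h_i=(-1)^md_i$, so we obtain \eqref{e:max} on $\cH^-$ with $-\lambda d_i$ on the right. The conclusions above therefore hold for $-u$ on $\cH^-$.

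If $\lambda$ were zero, we would have $a_i=0$ for all essential components, and \eqref{e:deg} would give $\deg\phi=0$. So $\lambda>0$, and the statements about signs follow. Substituting them in \eqref{e:deg} gives \eqref{e:signed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}(a) and (b)]
Part (b) and the existence of essential components follow from Lemma~\ref{l:sign}, and we have seen that $h_i$ is holomorphic or antiholomorphic on these components. It remains to prove that $-e$ is big.

Replacing $M$ and $X$ by their conjugates if necessary, we may assume that $\cH^+$ contains an essential component. Let $i$ be an index at which $u$ is largest on $\cH^+$. Then $u_i>0$, so $d_i>0$ by \eqref{e:max}. Restrict \eqref{e:split} to $E_i$ and push it forward by $h_i$. If $j\notin\cH^+$, then $w_{ij}=0$, so $h_i(E_i\cap E_j)$ has codimension at least $2$ and contributes nothing. If $j\in\cH^+$, then $u_i-u_j\ge0$. Hence, in $H^2(N;\QQ)$,
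\[
-d_i\,e=u_i\,(h_i)_*(A|_{E_i})+[\text{an effective $\QQ$-divisor}].
\]
For small rational $\varepsilon>0$, the class $A|_{E_i}-\varepsilon h_i^*K_N$ is ample and so is represented by an effective $\QQ$-divisor. It follows that $-e$ is the sum of a positive multiple of $K_N$ and an effective class. By the Lefschetz $(1,1)$-theorem it is the first Chern class of a holomorphic line bundle, and this bundle is big.
\end{proof}

When $m$ is even, the two sums in \eqref{e:signed} can cancel. The following lemma rules this out for links.

\begin{lemma}\label{l:link}
If $M$ is a link and $\phi$ is a homotopy equivalence, then $\cH^+$ and $\cH^-$ do not both contain essential components.
\end{lemma}

\begin{proof}
Here $X$ deformation retracts to $E$. We treat the two kinds of Siu manifolds separately.

\smallskip
\emph{Case 1: $N$ has strongly negative curvature.} The maps $\pi_1(M)\to\pi_1(E)\to\Gamma$ are onto, and the kernel of the composite is generated by the fiber class. Some $a_i$ is nonzero, so by Lemma~\ref{l:deg} the fiber class has finite order in $\pi_1(E)$. Thus $\widehat E$ is connected and has finite fundamental group.

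Let $\VV$ be the real vector space with basis $\{\delta_y:y\in\widetilde N\}$. It is a free $\RR\Gamma$-module. Define equivariant functions $\psi_i\colon\widehat E_i\to\VV$ by
\[
\psi_i(x)=\begin{cases}\delta_{\hat h_i(x)}&\text{if $h_i$ is holomorphic and nonconstant,}\\0&\text{otherwise.}\end{cases}
\]
We claim that $\psi_i-\psi_j$ is locally constant on $\widehat E_i\cap\widehat E_j$. We may assume that $h_i$ is holomorphic and nonconstant. Let $Z$ be a component of $E_i\cap E_j$. If $h_i|_Z$ is nonconstant, then $h_j$ is holomorphic and nonconstant by Lemma~\ref{l:prop}(b) with $s=1$, and $\hat h_i=\hat h_j$ over $Z$ by (H1). If $h_i|_Z$ is constant, then so is the homotopic harmonic map $h_j|_Z$. The claim holds in both cases.

The differences $\psi_i-\psi_j$ therefore define a $1$-cocycle with values in $\VV$ on the dual complex of $\widehat E$. The fundamental group of this complex is a quotient of $\pi_1(\widehat E)$ and hence finite, so the cocycle is a coboundary. In other words, there are locally constant functions $c_i\colon\widehat E_i\to\VV$ such that the $\psi_i-c_i$ are the restrictions of one function $\psi\colon\widehat E\to\VV$.

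For $g\in\Gamma$, the function $g\psi(g^{-1}x)-\psi(x)$ is locally constant on each $\widehat E_i$, and hence constant on $\widehat E$. These constants form a cocycle $\Gamma\to\VV$. By Poincar\'e duality and the freeness of $\VV$,
\[
H^1(\Gamma;\VV)\cong H_{2m-1}(\Gamma;\VV)=0 .
\]
After adding a constant to $\psi$, we may therefore assume that $\psi$ and all the $c_i$ are equivariant. If $E_i$ is essential, each component of $\widehat E_i$ has infinite stabilizer. An infinite subgroup of $\Gamma$ fixes no nonzero vector of $\VV$, so $c_i=0$.

Finally, the sum of the coefficients of $\psi(x)$ is locally constant on each $\widehat E_i$, and hence constant on $\widehat E$. It equals $1$ over an essential component in $\cH^+$, and $0$ over an essential component in $\cH^-$. So the two cannot both occur.

\smallskip
\emph{Case 2: $N$ is locally symmetric.} We show that there is at most one essential component. Some finite cover of $N$ has a nonzero holomorphic $m$-form \cite{Y}. The induced unramified cover of $X$ again resolves a conical neighborhood of a normal isolated singularity, and it has at least as many essential components as $X$. So we may assume that $h^{m,0}(N)>0$.

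Consider the Gysin sequence with complex coefficients,
\[
H^m(N)\xrightarrow{p^*}H^m(S)\longrightarrow H^{m-1}(N)\xrightarrow{\ e\ }H^{m+1}(N)\xrightarrow{p^*}H^{m+1}(S).
\]
The last map is zero by (F2), since $\phi^*p^*$ factors through $H^{m+1}(X)$. So multiplication by $e$ is onto. It is then bijective, because its source and target have the same dimension. Hence the first map is onto, and
\begin{equation}\label{e:Hm}
H^m(X)=F^*H^m(N)+\operatorname{im}H^m(X,M).
\end{equation}

Write $T(Y)=H^{m,0}(Y)\oplus H^{0,m}(Y)$. Let $\Pi\colon H^m(X)\to\bigoplus T(E_i)$ be restriction followed by Hodge projection, where the sum is over the essential components. A holomorphic or antiholomorphic $m$-form $\sigma$ on $E_i$ pulls back to zero on each $E_i\cap E_j$, $j\neq i$. Extended by zero to the other components, it defines a class $\tilde\sigma\in H^m(E)=H^m(X)$. Thus $\Pi$ is onto.

The class $\tilde\sigma\cup[E_i]\in H^{m+2}(E)$ is represented by the product of $\sigma$ with a $(1,1)$-form, and this product vanishes for reasons of type. For $\xi\in H^m(X,M)$ we get
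\[
\int_{E_i}\xi\wedge\sigma=\bigl\langle\xi\cup\tilde\sigma\cup[E_i],[X,M]\bigr\rangle=0 .
\]
So $\Pi$ vanishes on the image of $H^m(X,M)$, and $\Pi\circ F^*$ is onto by \eqref{e:Hm}. On essential components the $h_i$ are surjective and holomorphic or antiholomorphic. Hence $\Pi\circ F^*$ factors through $T(N)$, and $\dim T(E_i)\ge\dim T(N)>0$ for every summand. There is therefore at most one summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}(c)]
By Lemma~\ref{l:sign}, each essential component contributes a nonzero multiple of $d_i$ to \eqref{e:signed}. All contributions have the same sign. This is clear if $m$ is odd, and it follows from Lemma~\ref{l:link} if $M$ is a link. Since $|\deg\phi|=1$, there is exactly one essential component $E_i$, and $d_i=1$. Thus $h_i$ is a birational morphism onto $N$ or $\overline N$. These manifolds have ample canonical bundle, so they are their own canonical models.
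\end{proof}

\section{Examples/Proof of Theorem \ref{t:ex}}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{t:ex}(a)]
We use the classical homogeneous CR structures on the unit tangent bundle of real hyperbolic space. Give $\RR^{m+2}$ a form $\langle\,,\rangle$ of signature $(m+1,1)$, and extend it to a Hermitian form on $\CC^{m+2}$. The negative lines form the ball $\mathbb B\subset\CC\mathbb P^{m+1}$. Choose a torsion-free cocompact lattice $\Gamma\subset SU(m+1,1)$ whose intersection $\Gamma_0$ with $G=SO_0(m+1,1)$ is cocompact in $G$. For example, take a congruence subgroup for the form $-\sqrt2|z_0|^2+\sum_{k\ge1}|z_k|^2$ over $\ZZ[\sqrt2,\ii]$. Let
\[
\widetilde M=\{(x,v):\ \langle x,x\rangle=-1,\ x_0>0,\ \langle v,v\rangle=1,\ \langle x,v\rangle=0\}=G/SO(m),
\]
and put $M=\Gamma_0\backslash\widetilde M$ and $N=\Gamma\backslash\mathbb B$.

The tangent space at $(x,v)$ is spanned by $(v,x)$ and the vectors $X_w=(w,0)$ and $Y_w=(0,w)$, where $w$ is real and orthogonal to $x$ and $v$. For $\zeta\in\CC$ define a $G$-equivariant map
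\[
f_\zeta\colon\widetilde M\to\CC\mathbb P^{m+1},\qquad f_\zeta(x,v)=[x+\zeta v].
\]
It is an immersion when $\zeta$ is not real. When $|\zeta|<1$ it takes values in $\mathbb B$ and descends to a map $M\to N$.

Give $M$ the CR structure induced by $f_{2\ii}$. The bundle $T^{1,0}M$ is spanned by the vectors $Z_w=2X_w-\ii\,Y_w$. For $\theta=-\langle v,dx\rangle$ we have $d\theta(Z_w,\overline Z_w)=4\ii\,|w|^2$, so $(M,\theta)$ is strictly pseudoconvex. Moreover
\begin{equation}\label{e:Z}
Z_w(x+\zeta v)=(2-\ii\,\zeta)\,w,\qquad\overline Z_w(x+\zeta v)=(2+\ii\,\zeta)\,w .
\end{equation}
The vector $w$ is orthogonal to $x+\zeta v$, so its squared length in the Bergman metric is a fixed multiple of $|w|^2/(1-|\zeta|^2)$. Writing $\zeta=\sigma+\ii\,t$, we find that the $\bar\partial_b$-energy of $f_\zeta$ is a constant multiple of
\[
\frac{(2-t)^2+\sigma^2}{1-t^2-\sigma^2}.
\]
This function has a critical point at $\sigma=0$, $t=1/2$.

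Let $f=f_{\ii/2}$, and let $\tau[f]$ be the Euler--Lagrange operator of the $\bar\partial_b$-energy evaluated at $f$, as in \cite{LS}. It is a $G$-invariant section of $f^*T^{1,0}\mathbb B$. Since $m\ge2$, the stabilizer $SO(m)$ fixes no nonzero vector in $\{x,v\}^\perp\otimes\CC$. Hence $\tau[f]=c\,\partial f_\zeta/\partial\zeta$ for a constant $c\in\CC$. The derivative of the energy along $\zeta=\ii/2+\varepsilon c$ at $\varepsilon=0$ is a nonzero multiple of $\int_M|\tau[f]|^2$, and we have just seen that it vanishes. So $f$ is a pseudo-Hermitian harmonic immersion. By \eqref{e:Z}, neither $\partial_bf$ nor $\bar\partial_bf$ vanishes at any point.
\end{proof}

For part (b) we need two more known results.

\begin{enumerate}
\item[(E)] (Eliashberg \cite{El}; see \cite[Chapter~8]{CE}.) Let $X'$ be a compact complex manifold of dimension $n\ge3$ with strictly pseudoconvex boundary. Let $X=X'\cup W$ be obtained by attaching handles of index at most $n$, and suppose that the almost complex structure extends over $W$. Then the complex structure of $X'$ extends to $X$ in such a way that $W$ has a strictly plurisubharmonic function whose lowest and highest levels are the regular levels $\partial X'$ and $\partial X$.
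\item[(S)] (Siu \cite[Section~5]{S3}.) Let $X$ be a compact connected K\"ahler manifold of dimension at least $2$ with nonempty strictly pseudoconvex boundary, and let $N$ be K\"ahler with $\cR\le0$. A harmonic map $X\to N$ that is smooth up to the boundary and CR on the boundary is holomorphic.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:ex}(b)]
Let $N$ be the quotient of the $m$-dimensional ball by a torsion-free cocompact lattice in $SU(m,1)$ with $b_1(N)>0$ \cite[Chapter~VIII]{BW}. Let $V$ be the flat bundle of the standard representation, and let $L\subset V$ be the tautological line bundle. Then $TN=\operatorname{Hom}(L,V/L)$ and $K_N=L^{m+1}$. So the unit disc bundle $D$ of $L^{-1}$ has strictly pseudoconvex boundary $S$. The pullback of $L$ to $S$ is trivial, and hence $TD|_S\cong p^*V$. A flat complex vector bundle on a closed manifold becomes trivial on a finite cover \cite{DS}. After replacing $N$ by such a cover, we may fix a complex frame of $TD|_S$. It gives a stable framing of $S$.

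Consider the framed bordism group $\Omega=\Omega^{\mathrm{fr}}_{2m+1}(S)$. By Poincar\'e--Atiyah duality it is the zeroth stable cohomotopy ring of $S$. The unit is the class of the identity map. Finite coverings of $S$, with the lifted framing, multiply by fiber product. Classes of mapping degree zero are nilpotent, since $S$ is a connected finite complex.

Let $x\in\Omega$ be the class of the covering of $S$ induced by a connected $d$-fold covering of $N$. Then $(x-d)^k=0$ for some $k$, so $d^k$ is an integer combination of $x,x^2,\dots,x^k$. Since $b_1(N)>0$, we can apply this with $d=2$ and with $d=3$. We obtain a relation
\begin{equation}\label{e:bord}
[S]=\sum_j\epsilon_j[S_j]\quad\text{in }\Omega,\qquad\epsilon_j=\pm1,
\end{equation}
where each $S_j\to S$ is induced by a connected covering $N_j\to N$ of degree at least $2$. Comparing degrees shows that both signs occur.

Let $D_j$ be the pullback of $D$ to $N_j$ if $\epsilon_j=1$, and the conjugate of this pullback if $\epsilon_j=-1$. Conjugation reverses $m+1$ vectors of the real frame determined by a complex frame. As $m+1$ is odd, $\partial D_j$ with its complex framing represents $\epsilon_j[S_j]$. Put $X'=\bigsqcup D_j$. By \eqref{e:bord} there are a stably framed bordism $W$ from $\partial X'$ to $S$ and a map $g\colon W\to S$ that restricts to the coverings on $\partial X'$ and to the identity on $S$.

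By framed surgery in the interior of $W$, we may assume that $g$ is $(m+1)$-connected \cite[Theorem~1.2]{W1}. The pair $(W,S)$ is then $m$-connected. Since $m\le\dim W-4$, the bordism $W$ can be built on $S$ with handles of index at least $m+1$ \cite[Theorem~3]{W2}. Dually, it is built on $\partial X'$ with handles of index at most $m+1$. The framing extends the stable complex structure of $X'$ over $W$. The map $SO(2m+2)/U(m+1)\to SO/U$ is $(2m+1)$-connected, so the almost complex structure itself extends.

By (E), $X=X'\cup W$ is a complex manifold whose boundary is $S$, with a new strictly pseudoconvex CR structure. By the maximum principle, all compact subvarieties of positive dimension lie in the union $E$ of the zero sections of the $D_j$. These have negative normal bundles, so $(X,E)$ is a good filling. Its exceptional components are the manifolds $N_j$ or $\overline N_j$. None is birational to $N$ or $\overline N$, because the canonical volume is a birational invariant and is multiplied by the degree of a covering.

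Finally, suppose that $p$ is homotopic to a CR map $f$ for the new structure. The manifold $X$ is K\"ahler: add a large multiple of the Levi form of a strictly plurisubharmonic function on $X_0$ to a suitable curvature form of $A$. By Theorem~\ref{t:main}(a) and Hamilton's solution of the Dirichlet problem \cite{Ham}, $f$ has a harmonic extension $F\colon X\to N$. It is holomorphic by (S). By the uniqueness in Theorem~\ref{t:main}(a), $F$ is homotopic to the map given by $p\circ g$ on $W$ and by the natural projections on the $D_j$. Hence $\int_CF^*\omega<0$ for a compact curve $C$ in a component with $\epsilon_j=-1$. This is impossible for a holomorphic map. An anti-CR map is excluded in the same way by a component with $\epsilon_j=1$.
\end{proof}

\end{document}
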